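\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Char}{\operatorname{Char}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Ellipticity for pseudodifferential operators of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
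\maketitle

\begin{abstract}
A scalar pseudodifferential operator of infinite order on tempered ultradistributions of Beurling or Roumieu type is shown to have a left, or a right, parametrix if and only if the reciprocal of its symbol is a symbol near infinity. The converse of Aoki's invertibility theorem for analytic operators is proved, as well as the absence of zero divisors among holomorphic differential operators of infinite order. All these results follow from lower bounds for the composition of symbols.
\end{abstract}

\noindent \textbf{Mathematics Subject Classification} 47G30, 46F05, 35A17, 35A27\\
\textbf{Keywords} ultradistributions, pseudodifferential operators of infinite order, parametrices, Moyal product

\section{Introduction}

Pseudodifferential operators of infinite order have a long history in the analytic category \cite{SKK}, \cite{A1}, \cite{A2}, \cite{A3}, in Gevrey classes \cite{Z} and in Gelfand--Shilov spaces (see \cite{CT}, \cite{ACT} and their references). Prangoski \cite{P} built a global calculus for them on tempered ultradistributions, with symbols in the classes $\Gamma^{*,\infty}_{A_p,B_p,\rho}$. The basic question about such a calculus is which of its operators can be inverted. For classical operators of finite order the answer is read from the principal symbol. In infinite order there is no principal symbol, and the pointwise product need not dominate the other terms in the expansion of a composition. The known results are sufficient conditions. Cappiello, Pilipovi\'c and Prangoski \cite{CPP} constructed parametrices for symbols which satisfy a lower bound and, for large $w=(x,\xi)$,
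\begin{equation}\label{hypo}
|D^{\gamma}a(w)|\leq Ch^{|\gamma|}A_{\gamma}|a(w)|\langle w\rangle^{-\rho|\gamma|}.
\end{equation}
The spectral asymptotics and the index theorem of \cite{PPV1}, \cite{PPV2} rest on this construction; see \cite{As} for classes defined by weight functions. In the analytic category, Aoki's exponential calculus \cite{A3} shows that an operator is invertible if the reciprocal of its symbol is again a symbol. To our knowledge, a necessary and sufficient condition was not known in either calculus.

In this paper we give such a condition in both. Under the assumptions on the weight sequences made in \cite{CPP}, we prove that \emph{an operator with symbol $a\in\Gamma^{*,\infty}_{A_p,B_p,\rho}$ has a left or a right parametrix if and only if $1/a$ coincides with a symbol of this class outside a compact set} (Theorem \ref{main}). Both implications are new. We also prove that $a(x,D)b(x,D)$ is regularizing if and only if the pointwise product $ab$ is a test function (Theorem \ref{zero}). In the analytic category we obtain \emph{the converse of Aoki's theorem} (Theorem \ref{aoki}), so the support of the module defined by one equation of infinite order can be read from its symbol. Finally, \emph{holomorphic differential operators of infinite order form a ring without zero divisors}, whose only units are functions (Theorem \ref{dinf}).

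These facts are not formal consequences of the composition formula, for they fail for systems. The operator
$$
\begin{pmatrix}1&-x\\ \partial_x&-x\partial_x\end{pmatrix}=
\begin{pmatrix}1&0\\ \partial_x&1\end{pmatrix}\begin{pmatrix}1&-x\\0&1\end{pmatrix}
$$
has a differential operator as its inverse, while the determinant of its symbol vanishes identically. In the scalar case we use the subharmonicity of $\ln|a|$ for holomorphic $a$. At most points its graph can be touched from above by a paraboloid. Near such a point $a$ behaves like the exponential of a linear form, and at a suitably matched pair of such points the composition of two symbols can be computed with a small relative error. This also yields a multiplicative substitute for the principal symbol (Theorem \ref{add}).

The touching argument is the Aleksandrov--Bakelman--Pucci method, as used in \cite{CC} and \cite{Sa}, and our iteration over scales is modelled on the regularity theory of \cite{CC}. The comparison with an exponential is in the spirit of Wiman--Valiron theory \cite{Ha}. For the pointwise product, Theorem \ref{poly}(i) is the classical inequality of Gelfond and Mahler \cite{Ma}. A related question, on zero divisors for the twisted convolution of distributions supported in a cone, was recently studied by Qin \cite{Q}.

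The material is arranged in the following way:\\
\indent 2. \textbf{Preliminaries}. The results of \cite{P} that we use are recalled, and the product of holomorphic symbols is introduced.\\
\indent 3. \textbf{Definition and basic properties of the contact sets}. These sets are shown to have almost full measure, and the product is computed on them.\\
\indent 4. \textbf{Lower bounds in the symbolic calculus}. A product is estimated from below, and the factors of a product close to $1$ are shown to have no zeros.\\
\indent 5. \textbf{Parametrices in spaces of tempered ultradistributions}. Ellipticity is defined and proved equivalent to the existence of a parametrix.\\
\indent 6. \textbf{Analytic operators of infinite order}. The invertible elements of $\EE^{\RR}$ and $\DD^{\infty}$ are determined.

\section{Preliminaries}

We use Komatsu's notation \cite{K}. For a sequence of positive numbers $M_p$ with $M_0=1$, put $m_p=M_p/M_{p-1}$, $M_{\alpha}=M_{|\alpha|}$ and $M(t)=\sup_p\ln_+(t^p/M_p)$. Consider the conditions\\
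\indent $(M.1)$ $m_p$ is nondecreasing;\\
\indent $(M.2)$ $M_{p+q}\leq c_0H^{p+q}M_pM_q$, for some $c_0,H\geq1$;\\
\indent $(M.3)$ $\sum_{p>q}1/m_p\leq c_0q/m_{q+1}$, $q\in\ZZ_+$;\\
\indent $(M.3)'$ $\sum_p1/m_p<\infty$;\\
\indent $(M.4)$ $m_p/p$ is nondecreasing.\\
As in the symbolic calculus of \cite{P}, the sequence $M_p$ satisfies $(M.1)$--$(M.3)$, the sequences $A_p$ and $B_p$ satisfy $(M.1)$, $(M.2)$, $(M.3)'$, and $A_p,B_p\leq C^{p+1}M_p^{\rho}$, where $0<\rho\leq1$. As in \cite{CPP}, where $A_p=B_p$, we also assume $(M.4)$ for $A_p$ and $B_p$. Put $\mathsf a_p=A_p/A_{p-1}$ and $\mathsf b_p=B_p/B_{p-1}$. Then $\mathsf a_p/p\to\infty$ and
\begin{equation}\label{seq}
A_k\leq k!\,(\mathsf a_p/p)^k\leq\mathsf a_p^k\leq A_{p+k}/A_p\leq c_0H^{2p}A_k\quad(k\leq p),\qquad \mathsf a_p\leq Cm_p^{\rho}.
\end{equation}
The last inequality follows from the case $k=p$. The same holds for $B_p$. By \cite[Lemma 3.3]{P} and \cite[Proposition 3.6]{K}, for every $k>0$ there is $C_k$ such that, for $p\in\ZZ_+$ and large $t$,
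\begin{equation}\label{assoc}
M(km_p)\leq C_kp,\qquad kM(t)\leq M(C_kt),\qquad M(kt)\leq C_kM(t).
\end{equation}
Here the third inequality follows from the first, since $M(t)\geq p$ when $em_p\leq t<em_{p+1}$.

The sign $*$ stands for $(M_p)$ or $\{M_p\}$, and ``resp.'' separates these two cases. The space $\SSS^*$ consists of the functions with $|D^{\alpha}\varphi(x)|\leq C_kk^{-|\alpha|}M_{\alpha}e^{-M(k|x|)}$ for every, resp. some, $k>0$. Its dual $\SSS'^*$ is the space of tempered ultradistributions. We abbreviate $\Gamma^{*,\infty}_{A_p,B_p,\rho}(\RR^{2d})$ to $\Gamma$. It is the algebra of smooth functions of $w=(x,\xi)$ such that
\begin{equation}\label{symb}
|D^{\alpha}_{\xi}D^{\beta}_xa(w)|\leq C_{h,m}\left(h\langle w\rangle^{-\rho}\right)^{|\alpha|+|\beta|}A_{\alpha}B_{\beta}\,e^{M(m|x|)+M(m|\xi|)}
\end{equation}
for some $m$ and every $h$, resp. for some $h$ and every $m$. Let $Q^c_t$ be the set where $\langle x\rangle\geq t$ or $\langle\xi\rangle\geq t$, and let $m_0=0$. A formal series $\sum_ja_j$ belongs to $FS$ if, for some $B>0$ and uniformly in $j$, the function $a_j$ satisfies (\ref{symb}) on $Q^c_{Bm_j}$ with the additional factor $(h\langle w\rangle^{-\rho})^{2j}A_jB_j$ on the right. One writes $a\sim\sum_ja_j$ if the remainders $a-\sum_{j<J}a_j$, $J\in\ZZ_+$, satisfy the estimates required of the terms $a_J$. The $\tau$-quantization of $a$ is the iterated integral
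$$
\Op_{\tau}(a)u(x)=(2\pi)^{-d}\iint e^{i(x-y)\xi}a((1-\tau)x+\tau y,\xi)u(y)\,dy\,d\xi,
$$
and $a(x,D)=\Op_0(a)$. We write $S\equiv T$ if $S-T$ is $*$-regularizing, that is, continuous from $\SSS'^*$ to $\SSS^*$. The next statement collects Propositions 2.2 and 3.1, Theorems 3.2, 4.1--4.3 and Corollary 4.1 of \cite{P}.

\begin{proposition}\label{calc}
Let $a,b\in\Gamma$ and $\tau,\tau_1\in\RR$.
\begin{itemize}
\item[(a)] $\Op_{\tau}(a)$ is continuous on $\SSS^*$ and on $\SSS'^*$. One has $\Op_{\tau}(a)\equiv0$ if and only if $a\in\SSS^*$, and this holds when $a\sim0$.
\item[(b)] Every element of $FS$ is the asymptotic expansion of a symbol in $\Gamma$.
\item[(c)] $\Op_{\tau_1}(a)\equiv\Op_{\tau}(c)$ for some $c\in\Gamma$ with $c\sim\sum_j(\tau_1-\tau)^j(\partial_{\xi}\cdot D_x)^ja/j!$.
\item[(d)] If $a\sim\sum_ja_j$ and $b\sim\sum_jb_j$, then $a(x,D)b(x,D)\equiv c(x,D)$ for some $c\in\Gamma$ with $c\sim\sum_j\sum_{s+k+|\alpha|=j}\partial^{\alpha}_{\xi}a_s\,D^{\alpha}_xb_k/\alpha!$.
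\end{itemize}
\end{proposition}

We pass to holomorphic functions. Let $\BB(z,r)$ be the closed Euclidean ball in $\CC^n$, $\BB_r=\BB(0,r)$ and $\|f\|_r=\sup_{\BB_r}|f|$. Put $p\cdot z=\sum_jp_jz_j$ and $e_p(z)=e^{p\cdot z}$. A polynomial $f$ of degree at most $N$ satisfies Bernstein's inequalities
\begin{equation}\label{bern}
|f(z)|\leq\|f\|_r\max\{1,|z|/r\}^N\leq\|f\|_re^{N|z|^2/r^2},\qquad \|f\|_r\leq C_n^N\sup_{\BB_r\cap\RR^n}|f|.
\end{equation}
Throughout, $\Lambda$ is a complex $n\times n$ matrix and $\hbar>0$ is an upper bound for its operator norm. Define
$$
\{f,g\}_k(z)=\frac1{k!}(\partial_z\cdot\Lambda\partial_{\zeta})^kf(z)g(\zeta)\Big|_{\zeta=z},\qquad f\star_Jg=\sum_{k<J}\{f,g\}_k,\qquad f\star g=\sum_{k\geq0}\{f,g\}_k.
$$
These operations commute with translations, and the substitution $z\mapsto rz$ replaces $\Lambda$ by $\Lambda/r^2$. By Cauchy's inequalities, $|\{f,g\}_k(z)|$ is at most $k!(n^3\hbar/r^2)^k$ times the product of the suprema of $|f|$ and $|g|$ on $\BB(z,r)$. Hence
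\begin{equation}\label{cauchy}
|f\star_Jg(z)|\leq2\sup_{\BB(z,r)}|f|\sup_{\BB(z,r)}|g|\quad\mbox{if }2n^3\hbar J\leq r^2.
\end{equation}
Let $\mathcal P$ be the set of products of a polynomial and an exponential $e_p$. For $f,g\in\mathcal P$ the series $f\star g$ converges and
\begin{align}
f\star g(z)&=\pi^{-n}\int_{\CC^n}f(z+\hbar^{1/2}\omega)\,g(z+\hbar^{-1/2}\Lambda^T\bar\omega)\,e^{-|\omega|^2}d\vol(\omega),\label{gauss}\\
(e_pf)\star(e_qg)&=e^{p\cdot\Lambda q}\,e_{p+q}\,\big(f(\cdot+\Lambda q)\star g(\cdot+\Lambda^Tp)\big).\label{shift}
\end{align}
Both identities are immediate when $f$ and $g$ are exponentials, because $e_p\star e_q=e^{p\cdot\Lambda q}e_{p+q}$. The general case follows by differentiating with respect to the exponents.

The following lemma is in essence due to Walsh. We use the Grace--Walsh--Szeg\H{o} theorem \cite[Section 3.4]{RS}: if a polynomial $F(s_1,\dots,s_N)$ is symmetric and affine in each variable, and all $s_j$ lie in a closed disc, then $F(s_1,\dots,s_N)=F(s,\dots,s)$ for some $s$ in that disc.

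\begin{lemma}\label{walsh}
Let $E=\exp(\partial\cdot\Lambda\partial)$ and let $f$ be a polynomial of degree at most $N\geq1$. For every $z$, the number $Ef(z)$ is a value of $f$ on $\BB(z,C_n\sqrt{\hbar N})$.
\end{lemma}
\begin{proof}
$E$ is a product of at most $2n^2$ operators $\exp(t(v\cdot\partial)^2)$ with $|v|=1$ and $|t|\leq\hbar$, none of which raises the degree. So we may take $n=1$, $E=\exp(t\partial^2)$ and $z=0$. Since $E$ fixes constants, it is enough to prove that $Ef(0)\neq0$ when $f$ has no zeros in $|z|\leq\sqrt{8\hbar N}$. In that case $f=f(0)\prod_{j=1}^N(1+s_jz)$ with $8\hbar N|s_j|^2\leq1$. By the quoted theorem $Ef(0)=f(0)y_N$, where $y_k=E(1+sz)^k|_{z=0}$ and $8\hbar N|s|^2\leq1$. We have $y_0=y_1=1$, and the relation $Ez=(z+2t\partial)E$ gives $y_{k+1}=y_k+2kts^2y_{k-1}$. As $|2kts^2|\leq1/4$ for $k<N$, induction gives $|y_{k+1}/y_k-1|\leq1/2$. Thus $y_N\neq0$.
\end{proof}

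\section{Definition and basic properties of the contact sets}

For $L\geq1$, denote by $\FF_L$ the set of all $f\in\mathcal P$ such that
$$
|f(z)|\leq e^{L(1+|z|^2)}\ \mbox{ on }\CC^n,\qquad\|f\|_1\geq e^{-L}.
$$

\begin{definition}
A compact set $G\subset\CC^n$ is a $K$-contact set for $f$ if $|f|\geq e^{-K}$ on $G$ and there is a $K$-Lipschitz mapping $\mathbf p:\CC^n\to\BB_K$ such that
\begin{equation}\label{touch}
|f(z+\zeta)|\leq\big|f(z)e^{\mathbf p(z)\cdot\zeta}\big|\,e^{K|\zeta|^2},\qquad z\in G,\ \zeta\in\CC^n.
\end{equation}
\end{definition}

\begin{lemma}\label{contact}
For every $\delta>0$ there is $C_1=C_1(n,\delta)\geq1$ such that each $f\in\FF_L$ has a $C_1L$-contact set $G$ with $\vol(\BB_1\setminus G)\leq\delta$.
\end{lemma}
\begin{proof}
Fix $0<\eta\leq1$ with $\vol(\BB_{1+\eta}\setminus\BB_1)\leq\delta$. The function $u=L^{-1}\ln|f|$ is subharmonic on $\RR^{2n}$, $u\leq1+|z|^2$, and $u(z_*)\geq-1$ for some $z_*\in\BB_1$. The submean inequality on $\BB(z_*,3)$, where $u\leq17$, gives $\int_{\BB_2}(17-u)\leq18\vol\BB_3$. Hence every ball $\BB(y,\eta/2)$ with $y\in\BB_1$ contains a point where $u\geq-C_{\eta}$.

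Let $k>2$ and $y\in\BB_1$. The function $u(z)-k|z-y|^2$ is bounded above by $3-(k-2)|z-y|^2$, so it attains its maximum on $\CC^n$. This maximum is at least $-C_{\eta}-k\eta^2/4$. Fix $k=k(n,\eta)$ so large that these two bounds force $|z-y|\leq\eta$ at every maximum point $z$. Let $G$ be the set of all maximum points, as $y$ runs over $\BB_1$. It is compact, it lies in $\BB_{1+\eta}$, and $u\geq-C_{\eta}-k$ on it. In particular $u$ is harmonic near $G$.

Put $Y(z)=z-\nabla u(z)/(2k)$, with the real gradient. At a maximum point corresponding to $y$ we have $Y(z)=y$, so $Y(G)=\BB_1$. On $G$ the matrix $Y'=I-\nabla^2u/(2k)$ is positive semidefinite and has trace $2n$. Therefore $0\leq\det Y'\leq1$ there, and
$$
\vol\BB_1\leq\int_G\det Y'\leq\vol G.
$$
Since $G\subset\BB_{1+\eta}$, we obtain $\vol(\BB_1\setminus G)\leq\delta$.

For $z\in G$, the paraboloid
$$
\Pi_z(\zeta)=u(z)+\langle\nabla u(z),\zeta-z\rangle+k|\zeta-z|^2=k|\zeta-Y(z)|^2+\mathrm{const}
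$$
lies above $u$ on $\CC^n$. This is (\ref{touch}) with $K=kL$ and $\mathbf p=\partial f/f=L\overline{\nabla u}$. Also $|\mathbf p|\leq2kL$ on $G$. Let $z,z'\in G$ and $r=|z-z'|$. By the submean inequality, the nonnegative function $\Pi_z-u$ has mean at most $4kr^2$ over $\BB(z,2r)$. The same is true for $z'$. Both balls contain $\BB(z,r)$, so the mean of $|\Pi_z-\Pi_{z'}|$ over $\BB(z,r)$ is at most $C_nkr^2$. But $\Pi_z-\Pi_{z'}$ is affine, with gradient $2k(Y(z')-Y(z))$. Hence $|Y(z)-Y(z')|\leq C'_nr$, and $\mathbf p$ is $C''_nkL$-Lipschitz on $G$. It remains to extend each real component of $\mathbf p$ to $\CC^n$ with the same bound and the same Lipschitz constant.
\end{proof}

\begin{proposition}\label{match}
For every $\delta>0$ there is $C_2=C_2(n,\delta)$ with the following property. Let $f,g\in\FF_L$ and $C_2\hbar L\leq1$.
\begin{itemize}
\item[(i)] $\|f\star g\|_1\geq e^{-C_2L}$.
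\item[(ii)] If $\Lambda^T=-\Lambda$ and $\|f\star g-1\|_1\leq1/4$, then $|fg-1|\leq1/3$ on $\BB_{1/2}$ outside a set of volume at most $\delta$.
\end{itemize}
\end{proposition}
\begin{proof}
We may suppose that $\delta<\vol\BB_{1/2}$. Lemma \ref{contact}, applied with $\delta/(1+4^n)$, gives $K$-contact sets $G_f$, $G_g$ and mappings $\mathbf p$, $\mathbf q$, where $K=C_1L$. The number $\sigma=(\hbar K)^{1/2}$ is as small as we wish if $C_2$ is large; in particular we take $\sigma\leq1/4$. Then $\Lambda^T\mathbf p$ and $\Lambda\mathbf q$ are bounded by $1/8$ and are $1/8$-Lipschitz, so $\Phi=\mathrm{id}+\Lambda^T\mathbf p$ and $\Psi=\mathrm{id}+\Lambda\mathbf q$ are bijections of $\CC^n$. The mapping $\Psi^{-1}\Phi$ moves points by at most $1/4$, and its inverse is $2$-Lipschitz. Consequently, for all $z_1\in\BB_{1/2}$ outside a set of volume at most $\delta$,
$$
z_1\in G_f\quad\mbox{and}\quad z_2=\Psi^{-1}\Phi(z_1)\in G_g.
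$$
Fix such a point and put $p=\mathbf p(z_1)$, $q=\mathbf q(z_2)$. The equality $\Phi(z_1)=\Psi(z_2)$ allows us to define
$$
z_0=z_1-\Lambda q=z_2-\Lambda^Tp\in\BB_{5/8}.
$$
Write $f(z_1+\zeta)=f(z_1)e^{p\cdot\zeta}\tilde f(\zeta)$ and $g(z_2+\zeta)=g(z_2)e^{q\cdot\zeta}\tilde g(\zeta)$. By (\ref{shift}),
\begin{equation}\label{key}
f\star g(z_0+\zeta)=f(z_1)g(z_2)\,e^{-p\cdot\Lambda q}\,e^{(p+q)\cdot\zeta}\,\tilde f\star\tilde g(\zeta).
\end{equation}
We have $\tilde f(0)=1$ and $|\tilde f(\zeta)|\leq e^{K|\zeta|^2}$. It follows that
$$
|\tilde f(\zeta)-1|\leq4K^{1/2}|\zeta|e^{K|\zeta|^2},
$$
by the Schwarz lemma when $K|\zeta|^2\leq1$ and trivially otherwise. The same holds for $\tilde g$. Inserting this in (\ref{gauss}), we obtain, for $|\zeta|\leq\hbar^{1/2}$,
\begin{equation}\label{near}
|\tilde f\star\tilde g(\zeta)-1|\leq\frac{8\sigma}{\pi^n}\int(1+|\omega|)e^{2\sigma^2(1+|\omega|)^2-|\omega|^2}d\vol(\omega)\leq C_n\sigma.
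\end{equation}
Since $|p\cdot\Lambda q|\leq\hbar K^2\leq K$, (\ref{key}) gives $|f\star g(z_0)|\geq e^{-3K}/2$ for small $\sigma$. This proves (i).

In the situation of (ii), note that $\hbar^{1/2}\leq1/4$ and divide (\ref{key}) by its value at $\zeta=0$. For small $\sigma$, (\ref{near}) yields $|e^{(p+q)\cdot\zeta}|\leq e$ whenever $|\zeta|\leq\hbar^{1/2}$. Thus $|p+q|\leq\hbar^{-1/2}$. By antisymmetry, $z_1-z_2=\Lambda(p+q)$ and $q\cdot(z_1-z_2)=-p\cdot\Lambda q$. Hence $|z_1-z_2|\leq\hbar^{1/2}$ and
$$
f(z_1)g(z_1)=f(z_1)g(z_2)e^{-p\cdot\Lambda q}\,\tilde g(z_1-z_2)=f\star g(z_0)\,\frac{\tilde g(z_1-z_2)}{\tilde f\star\tilde g(0)}.
$$
The last quotient is $1+O(\sigma)$, and (ii) follows.
\end{proof}

\section{Lower bounds in the symbolic calculus}

Proposition \ref{match} leaves room for zeros of $fg$ in the exceptional set. We exclude them by applying it on smaller and smaller balls.

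\begin{theorem}\label{poly}
There are $\varepsilon_0,C_0>0$, depending only on $n$, with the following property. Let $f,g$ be polynomials of degree at most $N\geq1$, and let $\hbar N\leq\varepsilon_0R^2$.
\begin{itemize}
\item[(i)] $\frac12|f\star g(0)|\leq\|f\|_R\|g\|_R\leq e^{C_0N}\|f\star g\|_R$.
\item[(ii)] If $\|f\star g-1\|_R\leq1/4$, then $|f(z)g(z')|\geq e^{-C_0N}$ for all $z,z'\in\BB_{R/4}$.
\end{itemize}
\end{theorem}
\begin{proof}
After a dilation, $R=1$, and we may suppose that $f,g\neq0$. By (\ref{bern}) and (\ref{gauss}), $|f\star g(0)|\leq(1-2\hbar N)^{-n}\|f\|_1\|g\|_1$. Also $f/\|f\|_1$ and $g/\|g\|_1$ belong to $\FF_N$. So (i) follows from Proposition \ref{match}(i), with $\delta=1$.

We prove (ii) in three steps. The letter $C$ denotes constants which depend only on $n$, and not on the number $\delta$ below.

\emph{Step 1. Reduction to an inductive statement, for $\Lambda^T=-\Lambda$.} Our aim is to show that $f(0)g(0)\neq0$. Multiplying $f$ and $g$ by reciprocal constants, we arrange that $\|f\|_1=1$. By (i), $3/8\leq\|g\|_1\leq e^{CN}$, so $f,g\in\FF_{CN}$. Put
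$$
u=\ln|f|,\qquad v=\ln|g|,\qquad r_j=4^{-j},\qquad S_j=\max_{\BB_{r_j}}(u+v-1)_+.
$$
Then $S_0\leq CN$. Let $0<\delta<4^{-3}\vol\BB_{1/8}$ and consider the statement
\begin{itemize}
\item[$(I_j)$] $|fg-1|\leq1/3$ on $\BB_{r_j/2}$ outside a set of volume at most $\delta r_j^{2n}$.
\end{itemize}
The function $(u+v-1)_+$ is subharmonic and vanishes where $|fg-1|\leq1/3$. So $(I_j)$ and the submean inequality on balls of radius $r_j/4$ give $S_{j+1}\leq4^{-3}S_j$. Therefore
\begin{equation}\label{decay}
(I_0),\dots,(I_{j-1})\quad\mbox{imply}\quad S_i\leq CNr_i^3\ \mbox{ for }i\leq j.
\end{equation}
Let $k$ be the largest integer with $Nr_k^3\geq1$. In Step 2 we prove $(I_j)$ for $0\leq j\leq k$, provided $\varepsilon_0$ is small in terms of $n$ and $\delta$. Granting this, (\ref{decay}) gives $|fg|\leq C$ on $\BB_{r_k}$. The mean value property on $\BB_{r_k/2}$ and $(I_k)$ then give $|f(0)g(0)-1|\leq1/3+C\delta$. We fix $\delta=\delta(n)$ so that this is less than $1$.

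\emph{Step 2. Proof of $(I_j)$.} Proposition \ref{match}(ii) gives $(I_0)$. Let $1\leq j\leq k$ and assume $(I_i)$ for $i<j$. Denote by $U_i$ and $V_i$ the Poisson integrals of $u$ and $v$ in $\BB_{r_i}$, so that $u\leq U_i$ and $v\leq V_i$. For $i\leq j$, the inductive hypothesis and the choice of $\delta$ provide a point of $\BB_{r_i/2}$ where $u+v\geq-1$. At this point the nonnegative harmonic function $1+S_i-U_i-V_i$ is at most $S_i+2$. Harnack's inequality, (\ref{decay}) and $Nr_i^3\geq1$ imply
\begin{equation}\label{sum}
|U_i+V_i|\leq CNr_i^3\quad\mbox{on }\BB_{r_i/2},\qquad i\leq j.
\end{equation}
For $i<j$, the functions $U_i-U_{i+1}$ and $V_i-V_{i+1}$ are nonnegative and harmonic inside $\BB_{r_{i+1}}$. By (\ref{sum}), the sum of their values at $0$ is at most $CNr_i^3$. Hence
\begin{equation}\label{diff}
|\nabla^s(U_i-U_{i+1})|+|\nabla^s(V_i-V_{i+1})|\leq CNr_i^{3-s}\quad\mbox{on }\BB_{r_{i+1}/2},\qquad s=0,1,2.
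\end{equation}
We have $U_0\leq0$, and $\|f\|_{1/2}\geq2^{-N}$ by (\ref{bern}). So Harnack's inequality also gives $|\nabla^sU_0|\leq CN$ on $\BB_{1/2}$, and similarly for $V_0$. Summing (\ref{diff}), we get
\begin{equation}\label{hess}
|\nabla^sU_i|+|\nabla^sV_i|\leq CN\quad\mbox{on }\BB_{r_i/2},\qquad s=0,1,2,\quad i\leq j,
\end{equation}
with a constant independent of $j$.

Let $l_i$ and $l'_i$ be the Taylor polynomials of degree one of $U_i$ and $V_i$ at $0$. We claim that
\begin{equation}\label{global}
u(z)\leq l_j(z)+CN(r_j^2+|z|^2),\qquad v(z)\leq-l_j(z)+CN(r_j^2+|z|^2),\qquad z\in\CC^n.
\end{equation}
For $|z|\geq1/2$ this follows from (\ref{hess}) and $f,g\in\FF_{CN}$. For $|z|<1/2$, take the largest $i\leq j$ with $|z|\leq r_i/2$; then $r_i\leq r_j+8|z|$. By (\ref{hess}), $u(z)\leq U_i(z)\leq l_i(z)+CNr_i^2$, and by (\ref{diff}), $|l_i(z)-l_j(z)|\leq CNr_i^3$. This gives the first inequality. The second follows in the same way, since $|l_i(z)+l'_i(z)|\leq CNr_i^3$ by (\ref{sum}).

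Write $l_j(z)=\alpha+\mathrm{Re}\,(p\cdot z)$, where $|p|\leq CN$, and put
$$
f_j(z)=e^{-\alpha}(e_{-p}f)(r_jz),\qquad g_j(z)=e^{\alpha}(e_pg)(r_jz).
$$
The mean of $\ln|f_j|$ over the unit sphere is $0$, and that of $\ln|g_j|$ is $U_j(0)+V_j(0)$. So (\ref{sum}) and (\ref{global}) show that $f_j,g_j\in\FF_L$ with $L=CNr_j^2\geq1$. Multiply $f_j$ and $g_j$ using the matrix $\Lambda/r_j^2$. By (\ref{shift}) and antisymmetry, the product equals $(f\star g)(r_jz+\Lambda p)$. It differs from $1$ by at most $1/4$ on $\BB_1$, because $r_j+|\Lambda p|\leq1/4+C\varepsilon_0\leq1$. Finally, $(\hbar/r_j^2)L\leq C\varepsilon_0$. Thus Proposition \ref{match}(ii) applies, and since $f_jg_j=(fg)(r_j\,\cdot)$, it gives $(I_j)$.

\emph{Step 3. Arbitrary $\Lambda$.} Let $\#$ be the product defined by $(\Lambda-\Lambda^T)/2$, and let $E=\exp(-\frac12\partial\cdot\Lambda\partial)$. Then $E(f\star g)=Ef\,\#\,Eg$, as one checks on exponentials. We decrease $\varepsilon_0$ as needed. By Lemma \ref{walsh}, $\|Ef\,\#\,Eg-1\|_{7/8}\leq1/4$. Steps 1 and 2, applied on balls of radius $1/8$, show that $Ef$ and $Eg$ have no zeros in $\BB_{3/4}$. By Lemma \ref{walsh} for $E^{-1}$, $f$ and $g$ have no zeros in $\BB_{1/2}$. So $\ln(\|f\|_1/|f|)$ is nonnegative and harmonic there. By (\ref{bern}) it is at most $N\ln4$ at some point of $\BB_{1/4}$, and by Harnack's inequality it is at most $CN$ on all of $\BB_{1/4}$. The same holds for $g$. As $\|f\|_1\|g\|_1\geq3/8$, the proof is complete.
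\end{proof}

\begin{remark}
In (ii), the condition $\hbar N\leq\varepsilon_0R^2$ is optimal up to the value of $\varepsilon_0$. Let $n=2$, $p\cdot\Lambda q=\hbar p_2q_1$, $f=z_2$ and $g=-z_2^{-1}\sum_{k=1}^m(-z_1z_2/\hbar)^k/k!$. Then $f\star g=1-(-z_1z_2/\hbar)^m/m!$. So $\|f\star g-1\|_1\leq1/4$ as soon as $\hbar m\geq6$, although $f(0)=0$.
\end{remark}

\begin{theorem}\label{holo}
There are $\varepsilon_1,C>0$, depending only on $n$, with the following property. Let $a,b$ be holomorphic near $\BB_1$, with $\|a\|_1,\|b\|_1\leq e^N$. Let the integers $N$ and $J$ satisfy $1\leq N\leq J\leq\varepsilon_1/\hbar$.
\begin{itemize}
\item[(i)] If $|a(0)b(0)|\geq1$, then $\|a\star_Jb\|_{1/2}\geq e^{-CN}$.
\item[(ii)] If $\|a\star_Jb-1\|_{1/2}\leq1/8$, then $|a(0)b(0)|\geq e^{-CN}$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $f,g$ be the Taylor polynomials of $a,b$ of degree less than $N$, so that $f\star g=f\star_Jg$. For $\theta\leq1/4$ we have $\|f\|_{2\theta}\leq2e^N$ and $\|a-f\|_{2\theta}\leq2(2e\theta)^N$, and likewise for $g$. If $2n^3\varepsilon_1\leq\theta^2$, then (\ref{cauchy}) gives
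$$
\|a\star_Jb-f\star g\|_{\theta}\leq12(2e^2\theta)^N.
$$
Fix $\theta=\theta(n)$ so that the right side is at most $e^{-C_0N}/8$ for all $N\geq1$, and require also $\varepsilon_1\leq\varepsilon_0\theta^2$. Both assertions now follow from Theorem \ref{poly} with $R=\theta$.
\end{proof}

The next theorem says that the limits of normalized logarithms of symbols add under composition, as the logarithms of principal symbols do in finite order.

\begin{theorem}\label{add}
Let $a_{\nu},b_{\nu}$ be holomorphic on a connected open set $U\subset\CC^n$. Let $c_{\nu}=a_{\nu}\star_{J_{\nu}}b_{\nu}$ be formed with matrices $\Lambda_{\nu}$, where $J_{\nu}\geq L_{\nu}\to\infty$ and $J_{\nu}\|\Lambda_{\nu}\|\to0$. If $L_{\nu}^{-1}\ln|a_{\nu}|$ and $L_{\nu}^{-1}\ln|b_{\nu}|$ converge in $L^1_{\mathrm{loc}}(U)$ to plurisubharmonic functions $u$ and $v$, then $L_{\nu}^{-1}\ln|c_{\nu}|\to u+v$ in $L^1_{\mathrm{loc}}(U)$.
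\end{theorem}
\begin{proof}
We use \cite[Theorem 4.1.9]{H}. A sequence of subharmonic functions $\phi_{\nu}$ which is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\mathrm{loc}}$. If $\phi_{\nu}$ converges to the subharmonic function $\phi$, then $\limsup\sup_F\phi_{\nu}\leq\sup_F\phi$ for compact $F$.

Put $\phi_{\nu}=L_{\nu}^{-1}\ln|c_{\nu}|$. It is enough to show that every subsequence has a further subsequence converging to $u+v$. So we may suppose that the two given sequences converge to finite values $u(z)$, $v(z)$ at almost every $z$. By (\ref{cauchy}), for every $z$ and small $r$,
$$
\limsup_{\nu}\sup_{\BB(z,r)}\phi_{\nu}\leq\sup_{\BB(z,2r)}u+\sup_{\BB(z,2r)}v.
$$
Let $z$ be a point of convergence and $0<\eta<1$. For small $r$ and large $\nu$, upper semicontinuity shows that $a_{\nu}/a_{\nu}(z)$ and $b_{\nu}/b_{\nu}(z)$ are bounded by $e^{\eta L_{\nu}}$ on $\BB(z,r)$. Theorem \ref{holo}(i), with $N=\lceil\eta L_{\nu}\rceil$, gives
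$$
\liminf_{\nu}\sup_{\BB(z,r)}\phi_{\nu}\geq u(z)+v(z)-C\eta.
$$
Hence a subsequence converges to a subharmonic function $\phi$. Letting $r\to0$ and then $\eta\to0$ in the two inequalities, we get $\phi=u+v$ almost everywhere.
\end{proof}

\section{Parametrices in spaces of tempered ultradistributions}

\begin{definition}
A symbol $a\in\Gamma$ is elliptic if there is $b\in\Gamma$ such that $ab=1$ outside a compact set. A left parametrix of $\Op_{\tau}(a)$ is an operator $\Op_{\tau}(b)$, $b\in\Gamma$, with $\Op_{\tau}(b)\Op_{\tau}(a)\equiv\Id$. Right parametrices are defined in the same way.
\end{definition}

The elements of $\Gamma$ need not be analytic, so we apply Theorem \ref{poly} to their Taylor polynomials. In this section $n=2d$, $z=(z',z'')\in\CC^d\times\CC^d$ and $\lambda=\langle w\rangle$. We call $\ell:\RR^{2d}\to\ZZ_+$ \emph{admissible} if, as $w\to\infty$, one has $\ell(w)\to\infty$ and $\ell(w)=O(M(\lambda))$, resp. $\ell(w)=o(M(\lambda))$. In the $\{M_p\}$ case a value of $h$ will be fixed. A statement holds \emph{eventually} if, for every sufficiently small $h>0$, resp. for the fixed $h$, it holds for all $|w|$ larger than some $r(h)$.

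Suppose that finitely many symbols $a\in\Gamma$ and expansions $c\sim\sum_jc_j$ are given. By (\ref{assoc}) and (\ref{symb}), we can choose an admissible $\ell=\ell(w)$, a number $B>0$ and, in the $\{M_p\}$ case, a number $h$, so that eventually, for all $w'$ with $|w'-w|\leq\lambda/2$,
\begin{align}
|D^{\alpha}_{\xi}D^{\beta}_xa(w')|&\leq e^{\ell}(h\lambda^{-\rho})^{|\alpha|+|\beta|}A_{\alpha}B_{\beta}&&\mbox{for all }\alpha,\beta,\label{e1}\\
\Big|c(w')-\sum_{j<J}c_j(w')\Big|&\leq e^{\ell}(h\lambda^{-\rho})^{2J}A_JB_J&&\mbox{if }Bm_J\leq\lambda.\label{e2}
\end{align}
We always suppose that this choice is made for all symbols under consideration and for the expansions that Proposition \ref{calc} attaches to them. Any larger admissible function may replace $\ell$. Put
$$
\hbar=h^2\lambda^{-2\rho}\,\mathsf a_{\ell}\mathsf b_{\ell}.
$$
We record three consequences of (\ref{assoc}).
\begin{itemize}
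\item[(F1)] $m_{\ell}=O(\lambda)$, resp. $m_{\ell}=o(\lambda)$, because $M(km_{\ell})\leq C_k\ell$. By (\ref{seq}), $\hbar\leq Ch^2(m_{\ell}/\lambda)^{2\rho}$. So $\hbar$ is eventually smaller than any given positive number.
\item[(F2)] There is $\kappa>0$, independent of $h$, such that $J=\lceil\kappa\ell\rceil$ satisfies $J\leq\ell/4$ and $Bm_J\leq\lambda$ for large $|w|$. Indeed, $M(Bm_J)\leq C_BJ<M(\lambda)$ if $\kappa$ is small.
\item[(F3)] If $\varphi\in\SSS^*$ and $k>0$, then $|\varphi(w')|\leq e^{-k\ell}$ for large $|w|$ and $|w'-w|\leq\lambda/2$.
\end{itemize}

For $p\in\ZZ_+$, let $\Delta_pz=h^{-1}\lambda^{\rho}(z'/\mathsf b_p,z''/\mathsf a_p)$. Denote by $T_pa$ the Taylor polynomial at $0$, of degree less than $p$, of the function $z\mapsto a(w+\Delta_pz)$. Write $Ta=T_{\ell}a$ and $a^{\sharp}(z)=a(w+\Delta_{\ell}z)$. Define $\Lambda$ by $z\cdot\Lambda\zeta=-i\hbar\,z''\cdot\zeta'$. Its norm is $\hbar$, and in the variable $z$ the term $\sum_{|\alpha|=k}\partial^{\alpha}_{\xi}a\,D^{\alpha}_xb/\alpha!$ becomes $\{a^{\sharp},b^{\sharp}\}_k$.

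\begin{lemma}\label{transfer}
Let $a,b,c\in\Gamma$, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $a(x,D)b(x,D)\equiv c(x,D)$ and $F=Ta\star Tb$;
\item[(ii)] $ab-c\in\SSS^*$ and $F=Ta\cdot Tb$;
\item[(iii)] $\Op_{\tau_1}(a)\equiv\Op_{\tau}(c)$ and $F=\exp((\tau_1-\tau)\partial\cdot\Lambda\partial)Ta$.
\end{itemize}
Then, for each $0<\theta\leq1/(2en)$, eventually $\|F-Tc\|_{\theta\ell}\leq(C\theta)^{\ell/2}$, where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Since $\ell/\mathsf a_{\ell}$ and $\ell/\mathsf b_{\ell}$ tend to $0$, eventually $|\Delta_{\ell}z|\leq\lambda/2$ for $|z|\leq\ell$. By (\ref{e1}) and (\ref{seq}), $|\partial^{\gamma}a^{\sharp}(z)|\leq e^{\ell}$ for such real $z$ and $|\gamma|\leq\ell$. Hence all derivatives of $Ta$ are bounded by $e^{\ell+n|z|}\leq e^{2\ell}$ on $\BB_{\theta\ell}$. For real $z\in\BB_{\theta\ell}$ and $|\gamma|\leq\ell/2$, Taylor's formula gives
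\begin{equation}\label{taylor}
|\partial^{\gamma}(a^{\sharp}-Ta)(z)|\leq e^{\ell}\frac{(n\theta\ell)^{\ell-|\gamma|}}{(\ell-|\gamma|)!}\leq e^{\ell}(2en\theta)^{\ell/2}.
\end{equation}
The same estimates hold for $b$ and $c$.

Consider (i). Let $z\in\BB_{\theta\ell}$ be real and let $J$ be as in (F2). Eventually $d\hbar\leq1$. Note that $|\{f,g\}_k|$ is at most $(d\hbar)^k/k!$ times the product of the largest moduli of the derivatives of order $k$ of $f$ and of $g$. Separating the terms with $k<J$ from the others, we obtain
$$
|F(z)-a^{\sharp}\star_Jb^{\sharp}(z)|\leq2e^{3\ell+1}(2en\theta)^{\ell/2}+e^{4\ell+1}(d\hbar)^J.
$$
By Proposition \ref{calc}(a) and (d), $c$ differs by an element of $\SSS^*$ from a symbol with expansion $\sum_k\sum_{|\alpha|=k}\partial^{\alpha}_{\xi}a\,D^{\alpha}_xb/\alpha!$. So (\ref{e2}), (\ref{seq}) and (F3) give, eventually,
$$
|a^{\sharp}\star_Jb^{\sharp}(z)-c^{\sharp}(z)|\leq e^{\ell}\hbar^J+\theta^{\ell}.
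$$
By (F1) and $J\geq\kappa\ell$, eventually $(d\hbar)^J\leq\theta^{\ell}$. Together with (\ref{taylor}) for $c$, this proves the required bound at the real points of $\BB_{\theta\ell}$. As $F-Tc$ has degree less than $2\ell$, (\ref{bern}) extends it to the complex ball, with a larger $C$.

In case (ii) only the term $k=0$ is present. In case (iii) we use Proposition \ref{calc}(c). The $k$-th term is then bounded by $(|\tau_1-\tau|d\hbar)^k/k!$ times the largest derivative of order $2k$. Since $2J\leq\ell/2$, (\ref{taylor}) applies to the terms with $k<J$, and the rest of the argument is unchanged.
\end{proof}

We say that $a$ has \emph{property $(Z)$} if there is $0<\theta\leq1/(2en)$, independent of $h$, such that eventually
\begin{equation}\label{Z}
|Ta(z)|\geq e^{-\ell/\theta}\quad\mbox{for all }z\in\BB_{\theta\ell}.
\end{equation}

\begin{lemma}\label{param}
If $a\in\Gamma$ has property $(Z)$, then $a$ is elliptic, and $a(x,D)$ has a left and a right parametrix.
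\end{lemma}
\begin{proof}
Since $Ta(0)=a(w)$, there is $r>0$ such that $a(w)\neq0$ for $|w|\geq r$. There we define, as usual,
\begin{equation}\label{rec}
q_0=\frac1a,\qquad q_j=-\frac1a\sum_{0<|\alpha|\leq j}\frac1{\alpha!}\partial^{\alpha}_{\xi}q_{j-|\alpha|}\,D^{\alpha}_xa.
\end{equation}
Fix a point $w$, a number $h$ and an integer $\ell\geq1$ for which (\ref{Z}) holds and (\ref{e1}) holds at $w'=w$. We claim that
\begin{equation}\label{qj}
|D^{\alpha}_{\xi}D^{\beta}_xq_j(w)|\leq K^{\ell+k}(h\lambda^{-\rho})^kA_{\alpha}B_{\beta}A_jB_j,\qquad k=|\alpha|+|\beta|+2j.
\end{equation}
Here $K$, like $K_1,K_2,K_3$ below, depends only on $\theta,d,c_0,H$.

Put $p=\ell+k$ and $f=T_pa$. By (\ref{seq}), $|\partial^{\gamma}f(0)|\leq e^{\ell}|\gamma|!\,p^{-|\gamma|}$. So the homogeneous part of $f$ of degree $s$ is bounded by $e^{\ell}(n|z|/p)^s$. The parts of degree less than $\ell$ add up to $Ta(\Delta_{\ell}^{-1}\Delta_pz)$, and $|\Delta_{\ell}^{-1}\Delta_pz|\leq\ell|z|/p$ by $(M.4)$. Choose $\sigma>0$ with $4\sigma\leq\theta$ and $16en\sigma\leq e^{-1/\theta}$. On $\BB_{4\sigma p}$ the other parts add up to at most $2(4en\sigma)^{\ell}\leq e^{-\ell/\theta}/2$. Therefore
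$$
\tfrac12e^{-\ell/\theta}\leq|f|\leq2e^{\ell}\quad\mbox{on }\BB_{4\sigma p}.
$$
As $\ell\leq p$, the gradient of the harmonic function $\ln|f|$ is bounded by some $K_1$ on $\BB_{2\sigma p}$.

Define $\phi_i$ by the recursion (\ref{rec}), with $f,z',z''$ in place of $a,x,\xi$. For $0\leq i\leq p$, let $\mu_i$ be the supremum of $|f\phi_i|$ on $\BB_{\sigma(2p-i)}$. Let $z$ lie in this ball and $1\leq s\leq i$. The ball $\BB(z,\sigma s)$ is contained in $\BB_{\sigma(2p-i+s)}$, and $|f/f(z)|^{\pm1}\leq e^{K_1\sigma s}$ on it. Cauchy's inequalities and $s!\leq s^s$ give, for $|\gamma|=s$,
$$
|\partial^{\gamma}f(z)|\leq K_2^s|f(z)|,\qquad|\partial^{\gamma}\phi_{i-s}(z)|\leq K_2^s\mu_{i-s}/|f(z)|.
$$
Hence $\mu_i\leq\sum_{s=1}^i(dK_2^2)^s\mu_{i-s}$. Since $\mu_0=1$, we get $\mu_i\leq(2dK_2^2)^i$. Now take $\gamma=(\beta,\alpha)$. Cauchy's inequalities on $\BB_{\sigma|\gamma|}$ give $|\partial^{\gamma}\phi_j(0)|\leq K_2^{|\gamma|}\mu_j/|f(0)|\leq K_3^p$. The left side of (\ref{qj}) involves only derivatives of $a$ at $w$ of order at most $|\gamma|+j<p$. So it is equal to
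$$
(h\lambda^{-\rho})^k\,\mathsf a_p^{|\alpha|+j}\,\mathsf b_p^{|\beta|+j}\,|\partial^{\gamma}\phi_j(0)|,
$$
and (\ref{qj}) follows from (\ref{seq}).

By (\ref{assoc}), the factor $K^{\ell(w)}$ has the growth allowed in (\ref{symb}). In the $\{M_p\}$ case, after enlarging $r$, (\ref{qj}) therefore gives the estimates of $FS$ on $|w|\geq r$. In the $(M_p)$ case it gives them, with $Kh$ in place of $h$, for $|w|\geq r(h)$. It remains to treat the compact set $r\leq|w|\leq r(h)$, for fixed $h$. There we take for $\ell$ a large constant, so that (\ref{e1}) holds at $w$. By (\ref{symb}) and $(M.4)$, the part of $T_{\ell}a$ of degree $s\geq1$ is bounded by
$$
C\max\{\mathsf a_1\ell/\mathsf a_{\ell},\ \mathsf b_1\ell/\mathsf b_{\ell}\}\,(n|z|/\ell)^s,
$$
with $C$ independent of $\ell$, $s$ and $w$. Thus $\|T_{\ell}a-a(w)\|_{\theta\ell}\to0$ as $\ell\to\infty$, uniformly on the compact set. So (\ref{Z}) holds there for large $\ell$, and (\ref{qj}) follows with the same $K$.

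By $(M.3)'$ there is a compactly supported $\chi\in\Gamma$ equal to $1$ near $\{|w|\leq r\}$; note that $\chi\in\SSS^*$. Then $b=(1-\chi)q_0\in\Gamma$ and $ab=1-\chi$, so $a$ is elliptic. Moreover, $b+q_1+q_2+\dots$ belongs to $FS$, if the constant $B$ in the definition is so large that $Q^c_{Bm_1}$ does not meet the support of $\chi$. Let $q\in\Gamma$ have this expansion. By Proposition \ref{calc}(d) and (\ref{rec}), $q(x,D)a(x,D)\equiv c(x,D)$ with $c-1+\chi\sim0$. Hence $q(x,D)a(x,D)\equiv\Id$. A right parametrix is obtained by interchanging $\partial_{\xi}$ and $D_x$ in (\ref{rec}), which does not affect the estimates.
\end{proof}

\begin{theorem}\label{main}
Let $a\in\Gamma^{*,\infty}_{A_p,B_p,\rho}(\RR^{2d})$ and $\tau\in\RR$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $a$ is elliptic;
\item[(ii)] $\Op_{\tau}(a)$ has a two-sided parametrix;
\item[(iii)] $\Op_{\tau}(a)$ has a left parametrix;
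\item[(iv)] $\Op_{\tau}(a)$ has a right parametrix.
\end{itemize}
When they hold, every $u\in\SSS'^*$ with $\Op_{\tau}(a)u\in\SSS^*$ belongs to $\SSS^*$.
\end{theorem}
\begin{proof}
We begin with two observations on symbols $b,c\in\Gamma$.

First, if $b(x,D)c(x,D)\equiv\Id$, or if $bc-1\in\SSS^*$, then $b$ and $c$ have property $(Z)$. Indeed, fix a small $\theta$. By Lemma \ref{transfer}, the product $Tb\star Tc$ in the first case, and $Tb\cdot Tc$ in the second, eventually differs from $1$ by at most $1/4$ on $\BB_{\theta\ell}$. Apply Theorem \ref{poly}(ii) with $N=\ell$ and $R=\theta\ell$, using the zero matrix in the second case. Its hypothesis $\hbar\ell\leq\varepsilon_0\theta^2\ell^2$ holds eventually. Since $|Tb(0)|,|Tc(0)|\leq e^{\ell}$, we obtain $|Tb|,|Tc|\geq e^{-(C_0+1)\ell}$ on $\BB_{\theta\ell/4}$.

Second, if $\Op_{\tau_1}(b)\equiv\Op_{\tau_2}(c)$ and $b$ has property $(Z)$ with constant $\theta$, then $c$ has property $(Z)$. Indeed, let $F=\exp((\tau_1-\tau_2)\partial\cdot\Lambda\partial)Tb$. By Lemma \ref{walsh} and (F1), eventually $|F|\geq e^{-\ell/\theta}$ on $\BB_{\theta\ell/2}$. Apply Lemma \ref{transfer}(iii) with $\theta'\leq\theta/2$ so small that $(C\theta')^{1/2}\leq e^{-1/\theta}/2$. Then eventually $|Tc|\geq e^{-\ell/\theta}/2$ on $\BB_{\theta'\ell}$.

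Now choose $\tilde a\in\Gamma$ with $\tilde a(x,D)\equiv\Op_{\tau}(a)$. If (i) holds, the two observations show that $a$, and then $\tilde a$, has property $(Z)$. Lemma \ref{param} gives a left and a right parametrix of $\tilde a(x,D)$. They differ by a $*$-regularizing operator, so each is two-sided. With Proposition \ref{calc}(c) this gives (ii), and hence (iii) and (iv). Conversely, let (iii) or (iv) hold. By Proposition \ref{calc}(c), the parametrix can be written as $b(x,D)$ modulo a $*$-regularizing operator. The two observations show that $\tilde a$, and then $a$, has property $(Z)$. Lemma \ref{param} gives (i). The last assertion follows by applying a left parametrix.
\end{proof}

\begin{remark}
Ellipticity is strictly weaker than the condition of \cite{CPP}. Let $M_p=p!^s$, $s>1$, and $a=e^{\langle w\rangle^{1/s}}$. The functions $a^{\pm1}$ extend holomorphically to $\BB(w,\lambda/4)$, with the bound $e^{C\lambda^{1/s}}$. By Cauchy's inequalities, $a$ is elliptic in the $(M_p)$ case. On the other hand, (\ref{hypo}) with $|\gamma|=1$ forces $\rho\leq1-1/s$, while $A_p\leq C^{p+1}M_p^{\rho}$ and $(M.3)'$ force $\rho s>1$. So for $1<s\leq2$, the range left aside in \cite[Remark 2]{CPP}, no choice of $A_p$ and $\rho$ makes (\ref{hypo}) true.
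\end{remark}

\begin{theorem}\label{zero}
Let $a,b\in\Gamma$. The operator $a(x,D)b(x,D)$ is $*$-regularizing if and only if $ab\in\SSS^*(\RR^{2d})$.
\end{theorem}
\begin{proof}
Choose $c\in\Gamma$ with $a(x,D)b(x,D)\equiv c(x,D)$. If this operator is $*$-regularizing, Lemma \ref{transfer}(i), with the zero symbol on the right, and Theorem \ref{poly}(i) give eventually
$$
|a(w)b(w)|\leq\|Ta\|_{\theta\ell}\|Tb\|_{\theta\ell}\leq e^{C_0\ell}(C\theta)^{\ell/2}.
$$
If instead $ab\in\SSS^*$, the same bound follows from Lemma \ref{transfer}(ii) and Theorem \ref{poly}(i) for the zero matrix. In that case Lemma \ref{transfer}(i) and the first inequality in Theorem \ref{poly}(i) give
$$
|c(w)|\leq|Ta\star Tb(0)|+(C\theta)^{\ell/2}\leq3e^{C_0\ell}(C\theta)^{\ell/2}.
$$
Take $\theta$ small. It remains to prove that a symbol $g\in\Gamma$ belongs to $\SSS^*$ if, for every admissible $\ell$, one has $|g(w)|\leq e^{-\ell(w)}$ for large $|w|$.

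The hypothesis implies that the lower limit of $-\ln|g(w)|/M(\lambda)$ at infinity is $+\infty$, resp. positive. Otherwise we could choose an admissible $\ell$ exceeding $-\ln|g|$ along a sequence tending to infinity. So, by (\ref{assoc}), $|g(w)|\leq C_ke^{-M(k\lambda)}$ for every, resp. some, $k>0$. Let $\psi\in\SSS^*(\RR^{2d})$ have compact support and equal $1$ near $0$, and put $g_w=\psi(\cdot-w)g$. Integration by parts and (\ref{symb}) yield
$$
\|D^{\gamma}g_w\|^2_{L^2}\leq\|g_w\|_{L^2}\|D^{2\gamma}g_w\|_{L^2}\leq Ch^{2|\gamma|}M_{2\gamma}\,e^{M(m\lambda)-M(k\lambda)},
$$
for some $m$ and all $h,k$, resp. for some $h,k$ and all $m$. Now $(M.2)$, (\ref{assoc}) and the Sobolev embedding give $g\in\SSS^*$.
\end{proof}

\section{Analytic operators of infinite order}

We recall the symbol theory of the sheaf $\EE^{\RR}$ of Sato, Kawai and Kashiwara; see \cite{A3}, \cite{AHY}. Let $X\subset\CC^d$ be open and $x^*=(x_0,\xi_0)\in X\times(\CC^d\setminus\{0\})$. Conic sets are those invariant under $\xi\mapsto t\xi$, $t>0$. A \emph{symbol at $x^*$} is a function $P(x,\xi)$, holomorphic for large $|\xi|$ in a conic neighbourhood of $x^*$, such that $|P|\leq C_{\varepsilon}e^{\varepsilon|\xi|}$ for every $\varepsilon>0$. The stalk $\EE^{\RR}_{x^*}$ is the space of germs of symbols modulo the exponentially decreasing ones. If $R$ is a symbol of the product of the operators with symbols $P$ and $Q$, then there are $0<\vartheta<1$, $B>0$ and a conic neighbourhood of $x^*$ in which, for every $\varepsilon>0$,
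\begin{equation}\label{comp}
\Big|R-\sum_{|\alpha|<J}\frac1{\alpha!}\partial^{\alpha}_{\xi}P\,\partial^{\alpha}_xQ\Big|\leq C_{\varepsilon}\vartheta^Je^{\varepsilon|\xi|},\qquad J\in\ZZ_+,\ |\xi|\geq BJ.
\end{equation}
Aoki's theorem \cite{A3} states that the operator with symbol $P$ is invertible in $\EE^{\RR}_{x^*}$ if $1/P$ is a symbol at $x^*$.

\begin{theorem}\label{aoki}
An element of $\EE^{\RR}_{x^*}$ with symbol $P$ has a left or a right inverse if and only if $1/P$ is a symbol at $x^*$. In particular, every one-sided inverse is two-sided.
\end{theorem}
\begin{proof}
By Aoki's theorem, it is enough to prove that $1/P$ and $1/Q$ are symbols when (\ref{comp}) holds with $R=1$. Choose $0<r<1/2$ and a smaller conic neighbourhood $\Omega$ of $x^*$ with the following property. For $(x,\xi)\in\Omega$ with $t=|\xi|$ large, the points $(x+rz',\xi+rtz'')$, $z\in\BB_1$, lie in the neighbourhood where the symbol estimates and (\ref{comp}) hold. Put
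$$
a(z)=P(x+rz',\xi+rtz''),\qquad b(z)=Q(x+rz',\xi+rtz'').
$$
The sum in (\ref{comp}) becomes $a\star_Jb$, for a matrix of norm $\hbar=1/(r^2t)$. We may take the same constants $C_{\varepsilon}\geq1$ in all estimates, and $\inf_{\varepsilon}(\ln C_{\varepsilon}+2\varepsilon t)=o(t)$. So there is a positive integer $N=N(t)=o(t)$ such that $\|a\|_1,\|b\|_1\leq e^N$ and $\|a\star_Nb-1\|_1\leq1/8$ for large $t$. Since $\hbar N\to0$, Theorem \ref{holo}(ii) gives $|P(x,\xi)Q(x,\xi)|\geq e^{-CN}$. Hence $1/|P|$ and $1/|Q|$ are at most $e^{(C+1)N(|\xi|)}$ in $\Omega$, for large $|\xi|$.
\end{proof}

For a section $P$ of $\EE^{\RR}$, let $\Char P$ be the set of points at which the reciprocal of its symbol is not a symbol. Characteristic sets defined through symbols were considered by Aoki \cite{A4}, who proved their invariance under quantized contact transformations.

\begin{corollary}
Outside the zero section, $\Char P$ is the support of $\EE^{\RR}/\EE^{\RR}P$, and $\Char(PQ)=\Char P\cup\Char Q$.
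\end{corollary}
\begin{proof}
The stalk of $\EE^{\RR}/\EE^{\RR}P$ vanishes exactly where $P$ has a left inverse. If $PQ$ is invertible, then $P$ has a right inverse and $Q$ has a left inverse. If $P$ and $Q$ are invertible, so is $PQ$. Now apply Theorem \ref{aoki}.
\end{proof}

Finally, let $\DD^{\infty}(X)$ be the ring of holomorphic differential operators of infinite order. Their symbols $P(x,\xi)$ are holomorphic on $X\times\CC^d$ and satisfy $\ln|P|\leq o(|\xi|)$, locally uniformly in $x$. The symbol of a product is the convergent series $\sum_{\alpha}\partial^{\alpha}_{\xi}P\,\partial^{\alpha}_xQ/\alpha!$.

\begin{theorem}\label{dinf}
If $X$ is connected, the ring $\DD^{\infty}(X)$ has no zero divisors. Its left or right invertible elements are exactly the holomorphic functions on $X$ without zeros.
\end{theorem}
\begin{proof}
Let $P,Q$ be symbols. Fix $(x_0,\xi_0)\in X\times\CC^d$ and $r>0$ with $\BB(x_0,r)\subset X$. Choose a nondecreasing $\omega\geq1$ with $\omega(t)=o(t)$, such that $|P|,|Q|\leq e^{\omega(t)}$ for $|x-x_0|\leq r$, $|\xi-\xi_0|\leq t$. Put
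$$
a(z)=P(x_0+rz',\xi_0+tz''),\qquad b(z)=Q(x_0+rz',\xi_0+tz'').
$$
The symbol of the product becomes $a\star b$, with $\hbar=1/(rt)$. For large $t$, the integers $N=\lceil\omega(t)\rceil$ and $J=\lfloor\varepsilon_1rt\rfloor$ satisfy the hypotheses of Theorem \ref{holo}, and $N=o(J)$. Cauchy's inequalities, with radius $r/2$ in $x$ and radius $s$ in $\xi$, give
$$
\|\{a,b\}_k\|_{1/2}\leq\left(\frac{2d^2k}{rs}\right)^ke^{2\omega(t+s)}.
$$
Take $s=2e^2d^2k/r$. For $k\geq J$ we have $t+s=O(k)$, so the right side is at most $e^{-k}$ when $t$ is large. Hence
\begin{equation}\label{tail}
\|a\star b-a\star_Jb\|_{1/2}\leq2e^{-J}.
\end{equation}
If $P,Q\neq0$, choose $(x_0,\xi_0)$ so that neither vanishes there, and normalize both values to $1$. By Theorem \ref{holo}(i) and (\ref{tail}), $\|a\star b\|_{1/2}\geq e^{-CN}-2e^{-J}>0$ for large $t$. So the product is not zero.

If the product is the identity, Theorem \ref{holo}(ii) and (\ref{tail}) show that $P$ and $Q$ do not vanish at $(x_0,\xi_0)$, which was arbitrary. For fixed $x$, a logarithm of $P(x,\cdot)$ is then an entire function whose real part is at most $o(|\xi|)$, so it is constant. Thus $P$, and likewise $Q$, is a function of $x$ without zeros. Such functions are clearly invertible.
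\end{proof}

\end{document}
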